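# A short proof of the Shamovich–Volčič theorem on pointwise equivalences of noncommutative polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shamovich and Volčič characterized the pairs of noncommutative polynomials whose matrix values always have the same rank, spectrum, similarity class or operator norm. We give a short proof of all four characterizations. It avoids factorization theory in free algebras, skew fields, the free Bertini theorem and the geometry of free loci. The three algebraic characterizations are obtained in every characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field and let $R=k\langle x_1,\dots,x_n\rangle$. The letter $X$ denotes an $n$-tuple of square matrices of any common size, over $k$ unless stated otherwise.

**Theorem.** *Let $f,g\in R$.*

*(i) $\operatorname{rk}f(X)=\operatorname{rk}g(X)$ for all $X$ if and only if $f$ and $g$ are stably associated, that is, $g\oplus1=P(f\oplus1)Q$ for some $P,Q\in\mathrm{GL}_2(R)$.*

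*(ii) $f(X)$ and $g(X)$ have the same set of eigenvalues for all $X$ if and only if $fa=ag$ for some nonzero $a\in R$.*

*(iii) $f(X)$ and $g(X)$ are similar for all $X$ if and only if $f=g$.*

*(iv) For $k=\mathbb C$, the operator norms of $f(X)$ and $g(X)$ agree for all $X$ if and only if $g=\zeta f$ for some $\zeta\in\mathbb C$ with $|\zeta|=1$.*

The pointwise conditions in (i), (ii) and (iii) are called *rank-equivalence*, *isospectrality* and *pointwise similarity*.

### Previous work

In characteristic $0$ this is the main theorem of Shamovich and Volčič [SV, Theorem 1.2]. Part (ii) is due to Volčič [V], building on [KV1, HKV]. Klep and Volčič [KV2] recently proved analogues of (ii) and (iv) for rational functions. Their proofs use Cohn's divisor group, the irreducibility of generic determinants, and the singular value argument of [SV]. I know of no proof of (i) or (iii) other than those in [SV].

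### What is new

The contribution is a simpler proof, which also removes the restriction on the characteristic.

| Part | Ingredients in [SV] and [V] | Ingredients here |
|---|---|---|
| (i) | Linearization, Cohn's torsion modules, the free skew field, the Fortin–Reutenauer rank criterion, a matrix completion theorem, Bongartz's theorem | A difference of two nullities; Bongartz's argument, included in full |
| (ii) | The free Bertini theorem, centralizers in the free algebra and the free skew field, irreducibility of free loci | Transposing a linear equation; Gauss's lemma |
| (iii) | (i), (ii), the free Bertini theorem, the free locus Nullstellensatz, distributive factor lattices, Ext groups, Smith normal form, Bergman's theorem | (i), (ii), Cayley–Hamilton, Smith normal form, Bergman's theorem |
| (iv) | (ii), generic division algebras, analytic eigenvalue branches, the free $*$-algebra | The similarity orbit of one nilpotent tuple |

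Beyond textbook algebra, the proof of the Theorem cites only the following result. It is used once, in Section 5, to see that an ideal is principal.

**Bergman's centralizer theorem** [Be, Theorem 5.3]. *The centralizer of a nonconstant element of a free algebra over a field is a polynomial ring in one variable over that field.*

The new proof also bypasses two steps of the arXiv text of [SV] that appear to need repair.

- The proof of [SV, Lemma 3.2(2)] treats the lower diagonal block of an upper triangular matrix as defining a quotient module. However, $xy$ is stably associated to $\left(\begin{smallmatrix}y&-1\\0&x\end{smallmatrix}\right)$, while $\operatorname{Hom}_R(R/Rxy,R/Rx)=0$.
- The proof of [SV, Theorem 5.6] uses $\beta(a_\beta-d_\beta)=(c_\beta-a_\beta)g$. The preceding relations give $(c_\beta-d_\beta)g$ on the right, and $a_\beta=d_\beta$ is what is being proved there.

## 2. Two lemmas

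Degrees add under multiplication in $R$, so $R$ is a domain. We write $R_{<d}$ and $R_{\le d}$ for the spans of the words of length $<d$ and $\le d$, and $r(0)$ for the constant term of $r$. Modules are left modules unless stated otherwise. Matrix tuples correspond to finite-dimensional modules.

For a word $w$, let $\partial_w:R\to R$ be the linear map that deletes the prefix $w$ from a word and kills the words that do not begin with $w$. These are Cohn's transductions [C]. With $\partial_i=\partial_{x_i}$ we have

$$r=r(0)+\sum_i x_i\,\partial_ir,\qquad \partial_i(rs)=(\partial_ir)s+r(0)\,\partial_is. \tag{1}$$

**Lemma 1.** *Let $F,G\in R$ be nonzero. Let $E\subseteq R$ be a subspace with $\partial_iE\subseteq E$ and $\partial_iG\in E$ for all $i$, for example $E=R_{<\deg G}$. If $Fu\in RG$, then $u\in E+RG$.*

*Proof.* By (1), the space $E'=E+RG$ is stable under every $\partial_i$, hence under every $\partial_w$. Suppose $u\notin E'$, and take a longest word $v$ with $\partial_vu\notin E'$. Let $w$ be a longest word occurring in $F$, with coefficient $c\neq0$.

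For a word $z$ occurring in $F$, the polynomial $\partial_{wv}(zu)$ equals $\partial_{z'v}u$ if $w=zz'$, and is zero if $z$ is not a prefix of $w$. Hence $\partial_{wv}(Fu)\equiv c\,\partial_vu\not\equiv0\pmod{E'}$. This contradicts $Fu\in E'$. ∎

**Lemma 2.** *Let $h\in R$ be nonconstant and let $0\ne P\in k[s,t]$. For every sufficiently large prime $N$, there is a nonempty Zariski open set of tuples $X$ of size $N$ on which the eigenvalues $\lambda_1,\dots,\lambda_N$ of $h(X)$ satisfy $P(\lambda_i,\lambda_j)\neq0$ for all $i\ne j$.*

*Proof.* By symmetry, $\prod_{i\ne j}P(\lambda_i,\lambda_j)$ is a polynomial in the entries of $X$. We must show that it is nonzero. Its component of highest possible degree is the same expression formed from the top homogeneous parts of $h$ and $P$. So we may assume that $h$ and $P$ are homogeneous.

Let $N>d=\deg h$ be a prime different from $\operatorname{char}k$, and put $X_ie_j=\xi_{ij}e_{j+1}$ for $j\in\mathbb Z/N$. Then $h(X)e_j=c_je_{j+d}$. Each $c_j$ is a nonzero polynomial in $\xi$, because distinct words contribute distinct monomials. Choose $\xi$ with $c=\prod_jc_j\ne0$.

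Now $h(X)$ is a weighted $N$-cycle with characteristic polynomial $\lambda^N-c$. So $\lambda_i/\lambda_j$ is a primitive $N$th root of unity for $i\ne j$. For large $N$, no such root is among the finitely many zeros of $P(s,1)$. ∎

Taking $P=s$ shows that a nonzero polynomial is generically invertible in large prime sizes. Taking $P=s-t$ shows that a nonconstant polynomial generically has distinct eigenvalues in these sizes (compare [BV]).

## 3. Ranks

For a module $V$ and $h\in R$, put

$$\nu_h(V)=\dim\{v\in V:hv=0\}=\dim\operatorname{Hom}_R(R/Rh,V)\in\{0,1,\dots,\infty\}.$$

Rank-equivalence says that $\nu_f=\nu_g$ on finite-dimensional modules. The key step extends this equality to all modules.

**Proposition 3.** *If $f,g\neq0$ are rank-equivalent, then $\nu_f(V)=\nu_g(V)$ for every module $V$.*

*Proof.* We first find a two-sided ideal $I$ of finite codimension such that

$$R_{<\deg h}\cap(hR+I)=0\qquad\text{for }h=f,g. \tag{2}$$

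Suppose $d=\deg h\ge1$. Choose a linear projection $\pi:R_{\le d}\to R_{<d}$ with $\pi(h)=0$, and make $R_{<d}$ a right module by $r\cdot x_i=\pi(rx_i)$. Let $I_h$ be its annihilator. We have $1\cdot r=\pi(r)$ for $r\in R_{\le d}$. So the map $r\mapsto 1\cdot r$ kills $hR+I_h$ and is the identity on $R_{<d}$. If $h$ is constant, put $I_h=R$. Then $I=I_f\cap I_g$ satisfies (2).

By symmetry, it suffices to show that $\dim Z\le\nu_g(V)$ for every finite-dimensional subspace $Z\subseteq V$ killed by $f$. Put $U=R_{\le\deg f}Z$, and choose $C$ with $U+\sum_ix_iU=U\oplus C$. For $u\in U$, write $x_iu=\alpha_iu+\gamma_iu$ with $\alpha_iu\in U$ and $\gamma_iu\in C$. Make $W=U\oplus(R\otimes_k C)$ a module by

$$x_i(u,y)=(\alpha_iu,\ 1\otimes\gamma_iu+x_iy).$$

For $h=f,g$, let $U_h=\{u\in U:h(u,0)=0\text{ in }W\}$.

Words of length at most $\deg f$ act on $Z$ in the same way in $W$ as in $V$, so $Z\subseteq U_f$. The map $(u,r\otimes c)\mapsto u+rc$ is a homomorphism $W\to V$, so $g$ kills $U_g$ in $V$. It remains to prove $\dim U_f=\dim U_g$.

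The definition of the action gives

$$h(u,y)=\big(h(\alpha)u,\ \rho_h(u)+hy\big)\qquad\text{with }\rho_h(u)\in R_{<\deg h}\otimes C.$$

Consider the finite-dimensional modules $Y=(R/I)\otimes C$ and $\overline W=W/(I\otimes C)$. As a vector space, $\overline W=U\oplus Y$. By (2), the sum $\rho_h(u)+hy$ vanishes in $Y$ only if $\rho_h(u)=0$ in $R\otimes C$. So $h$ kills $(u,y)\in\overline W$ if and only if $u\in U_h$ and $hy=0$. Therefore

$$\dim U_h=\nu_h(\overline W)-\nu_h(Y).$$

By rank-equivalence, the right side is the same for $h=f$ and $h=g$. ∎

The truncation used for (2) is in the spirit of Bergman's Nullstellensatz [HM]. The use of a free submodule of finite codimension is suggested by Lewin [L]. The next lemma and its proof are due to Bongartz [Bo]. Write $[M,V]=\dim\operatorname{Hom}_R(M,V)$.

**Lemma 4.** *Suppose that $\operatorname{End}_R(M\oplus L)$ is finite-dimensional, and that $[M,V]=[L,V]$ for every submodule $V$ of every finite power of $M\oplus L$. Then $M\cong L$.*

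*Proof.* All these dimensions are finite. We use induction on $[L,L]$. If $L=0$, then $[M,M]=0$, so $M=0$.

Otherwise, a basis of $\operatorname{Hom}(M,L)$ defines a map $\phi:M^r\to L$. The sequence

$$0\to\operatorname{Hom}(T,\ker\phi)\to\operatorname{Hom}(T,M^r)\to\operatorname{Hom}(T,L)$$

is exact for every $T$, and its last map is onto for $T=M$. Counting dimensions shows that it is also onto for $T=L$. Thus $L$ is a direct summand of $M^r$.

The Krull–Schmidt theorem holds for modules with finite-dimensional endomorphism algebra. It gives $M\cong D\oplus M'$ and $L\cong D\oplus L'$ with $D\ne0$. The pair $M',L'$ inherits the hypotheses, so $M'\cong L'$ by induction. ∎

**Proof of (i).** Stable association clearly implies rank-equivalence. Conversely, let $f,g$ be rank-equivalent. If one is zero, so is the other by Lemma 2, so assume that both are nonzero.

By Lemma 1, $[R/RF,R/RG]\le\dim R_{<\deg G}<\infty$ for all nonzero $F,G$. Proposition 3 and Lemma 4 now give

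$$R/Rf\cong R/Rg. \tag{3}$$

We finish with Fitting's classical argument (see [C, §0.5]). The module (3) has a generator $\alpha$ with annihilator $Rf$ and a generator $\beta$ with annihilator $Rg$. The row operations

$$\binom\beta0\to\binom\beta\alpha\to\binom0\alpha\to\binom\alpha0$$

give $Q\in\mathrm{GL}_2(R)$ with $Q\binom\beta0=\binom\alpha0$. The rows of $(f\oplus1)Q$ and the rows of $g\oplus1$ are then two bases of the module of rows that annihilate $\binom\beta0$. So they differ by some $P\in\mathrm{GL}_2(R)$. ∎

## 4. Spectra

Let $K=k(t)$ and $R_K=K\langle x_1,\dots,x_n\rangle$. For a nonconstant $h\in R_K$ with $h(0)=1$, define $K$-linear operators $A_i=A_i^h$ on $R_K$ by $A_ia=\partial_i(a-a(0)h)$. By (1),

$$a=a(0)h+\sum_ix_iA_ia. \tag{4}$$

Let $S_h$ be the smallest $K$-subspace that contains $1$ and is invariant under all $A_i$. Its elements have degree less than $\deg h$. Fix a basis of $S_h$, and let $C_h$ be the tuple of the *transposed* matrices of the operators $A_i|_{S_h}$.

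This companion tuple comes from the usual shift realization of $h^{-1}$. The idea of comparing singularity sets through such tuples is from [KV1, HKV]. Here the comparison reduces to the reciprocity (6) below.

**Lemma 5.** *Let $V$ be an $R_K$-module. The $K$-linear maps $\phi:S_h\to V$ satisfying*

$$\phi(a)=\sum_ix_i\,\phi(A_ia)\qquad(a\in S_h) \tag{5}$$

*are exactly the maps $a\mapsto av$ with $v\in V$ and $hv=0$.*

*Proof.* These maps satisfy (5) by (4). Conversely, assume (5) and put $v=\phi(1)$. For $a\in S_h$ we have $\partial_ia=A_i(a-a(0))\in S_h$. Applying (5) to $a-a(0)$ gives $\phi(a)=a(0)v+\sum_ix_i\phi(\partial_ia)$. So $\phi(a)=av$ by induction on the degree. Then (5) at $a=1$ reads $v=(1-h)v$. ∎

Let $p$ be another nonconstant polynomial with $p(0)=1$. By Lemma 5, $h(C_p)$ is singular exactly when the matrix equation $\Phi=\sum_i(C_p)_i\,\Phi\,(C_h)_i^{\mathsf T}$ has a nonzero solution. Transposing this equation exchanges $h$ and $p$. Hence

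$$h(C_p)\text{ is singular}\iff p(C_h)\text{ is singular}. \tag{6}$$

**Lemma 6.** *If $h$ is not a product of two nonconstant elements of $R_K$, then $C_h$ defines a simple $R_K$-module.*

*Proof.* Transposition preserves simplicity, so it suffices to show that every nonzero subspace $S\subseteq S_h$ invariant under the $A_i$ contains $1$.

Take a nonzero $b\in S$ of least degree. If $b(0)=0$, then some $A_ib=\partial_ib$ is nonzero and has smaller degree. So we may assume $b(0)=1$. For nonzero $a\in S$, put $a'=a-a(0)b$. Then

$$a=a(0)b+\sum_ix_i\partial_ia',$$

and each $\partial_ia'=A_ia'$ lies in $S$ and has smaller degree than $a$. By induction, $S\subseteq R_Kb$.

Now (4) gives $h=b-\sum_ix_iA_ib\in R_Kb$. Since $\deg b<\deg h$, the hypothesis forces $b=1$. ∎

**Proof of (ii).** Suppose $fa=ag$ with $a\ne0$. By Lemma 2 and Zariski density, $f(X)$ and $g(X)$ have the same characteristic polynomial for all $X$ of large prime size. In particular $f(0)=g(0)$. Padding a tuple with zeros now gives the same conclusion in every size.

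Conversely, let $f,g$ be isospectral. Subtracting a constant, we may assume $f(0)=g(0)=0$. If one of them is zero, so is the other by Lemma 2. So assume that both are nonconstant, and put $F=1-f/t$ and $G=1-g/t$.

*Step 1: $C_F$ and $C_G$ are simple.* We check the hypothesis of Lemma 6 by Gauss's argument. Clearing denominators in a factorization of $F$ gives $\delta\cdot(f-t)=bc$ with $b,c\in R[t]$ and $0\ne\delta\in k[t]$. If $\delta(\lambda)=0$, then $b$ or $c$ vanishes at $t=\lambda$, because $R$ is a domain, and we can cancel $t-\lambda$. So we may assume $\delta=1$. Then one of $b,c$ does not involve $t$. That factor divides the coefficient $-1$ of $t$, so it is constant. The same argument applies to $G$.

*Step 2: $C_F$ and $C_G$ are isomorphic modules.* Suppose not. Neither tuple is zero, by (4) with $a=1$. So $C_F$, $C_G$ and the $1\times1$ zero tuple are pairwise nonisomorphic finite-dimensional simple modules. Their annihilators are therefore distinct maximal ideals. The Chinese remainder theorem gives $p\in R_K$ with

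$$p(0)=1,\qquad p(C_F)=0,\qquad p(C_G)=I.$$

By (6), $\det(tI-f(C_p))=0$ and $\det(tI-g(C_p))\ne0$ in $K$. Specialize $t$ to a scalar $\lambda$ that is neither a pole of an entry of $C_p$ nor a zero of the second determinant. We get a tuple $X$ over $k$ such that $\lambda$ is an eigenvalue of $f(X)$ but not of $g(X)$. This is a contradiction.

*Step 3: the intertwiner.* By Step 2 there is a linear bijection $\theta:S_F\to S_G$ with $\theta A_i^F=A_i^G\theta$. By (4) for $G$, the composite $S_F\to S_G\to R_K/R_KG$ satisfies (5). Lemma 5 gives $F\,\theta(1)\in R_KG$. Clearing denominators, we obtain

$$(f-t)a=b(g-t),\qquad a,b\in R[t],\quad a\ne0,\quad \deg_xa<\deg g.$$

As in [V], we eliminate $t$. Define $\varepsilon:R[t]\to R$ by $\varepsilon(\sum r_jt^j)=\sum r_jg^j$. This map is left $R$-linear, satisfies $\varepsilon(tc)=\varepsilon(c)g$, and has kernel $R[t](g-t)$. Hence $f\varepsilon(a)=\varepsilon(a)g$, and $\varepsilon(a)\neq0$ by the degree bound. ∎

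## 5. Similarity

**Proof of (iii).** One direction is trivial. Let $f,g$ be pointwise similar. If one of them is constant, then $f-g$ vanishes at every $X$, so $f=g$. Assume that both are nonconstant.

We show that, for a suitable $p\in k[t]$, the isomorphism $R/Rp(f)\cong R/Rp(g)$ forces an intertwiner of $f$ and $g$ to be a unit.

*Step 1: the intertwiners.* Let $H=\{u\in R:fu=ug\}$. By (ii), $H\ne0$, and there is $b\ne0$ with $gb=bf$. Then $Hb$ is a nonzero ideal of the centralizer of $f$. By Bergman's theorem it has a single generator $ab$, with $0\neq a\in H$. Cancelling $b$ gives $H\subseteq Ra$.

Since $ag^j=f^ja\in Ra$, Lemma 1 shows that the powers of $g$ span a finite-dimensional space modulo $Ra$. Thus

$$H\subseteq Ra,\qquad p_0(g)\in Ra\quad\text{for some }0\ne p_0\in k[t]. \tag{7}$$

*Step 2: a module of finite rank.* Make $R$ a $k[t]$-module by letting $t$ act as right multiplication by $g$. Order words by length and then lexicographically, and let $w$ be the leading word of $g$. Every word is uniquely of the form $zw^j$ with $z$ not ending in $w$, and it is the leading word of $zg^j$. So $R$ is free over $k[t]$, with these words $z$ as a basis.

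The words of length less than $\deg g$ belong to this basis. Let $E$ be the $k[t]$-submodule they generate. Then $E$ is free of finite rank, and $R/E$ is free. Also $k[g]\subseteq E$, and $\partial_iE\subseteq E$ by (1). Define

$$E_0=\{u\in E: f^ju\in E\text{ for all }j\ge0\}.$$

*Step 3: $E_0\subseteq H$.* Left multiplication by $f$ is an endomorphism of the finitely generated $k[t]$-module $E_0$. By Cayley–Hamilton, there is a nonzero polynomial $P=\sum c_{lm}s^lt^m$ such that

$$\sum c_{lm}f^lug^m=0\qquad(u\in E_0).$$

Apply Lemma 2 to $f$ and $(s-t)P$. For generic $X$ of large prime size, we can write $f(X)=SDS^{-1}$ and $g(X)=TDT^{-1}$, where $D=\operatorname{diag}(\lambda_i)$ and $P(\lambda_i,\lambda_j)\ne0$ for $i\ne j$.

For $u\in E_0$, the matrix $Y=S^{-1}u(X)T$ satisfies $P(\lambda_i,\lambda_j)Y_{ij}=0$. So $Y$ is diagonal and commutes with $D$, which means $(fu-ug)(X)=0$. This holds generically in every large prime size, so $fu=ug$ by Lemma 2.

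*Step 4: the choice of $p$.* The coordinates of the classes of $f^ju$ in $R/E$, for $j\ge0$, are $k[t]$-linear forms in $u\in E$. Let $\Lambda$ be the submodule of $\operatorname{Hom}_{k[t]}(E,k[t])$ that they generate. The common kernel of the forms in $\Lambda$ is $E_0$.

By the Smith normal form, there are coordinates $u_1,\dots,u_m$ on $E$ and nonzero $q_1,\dots,q_r\in k[t]$ such that $\Lambda$ is generated by $q_1u_1,\dots,q_ru_r$. Thus $E_0=\{u_1=\dots=u_r=0\}$. Put

$$p=p_0q_1\cdots q_r.$$

*Step 5: conclusion.* Pointwise similarity makes $p(f)$ and $p(g)$ rank-equivalent. By (3), there is $u\in R$ with

$$p(f)u\in Rp(g),\qquad Ru+Rp(g)=R.$$

For every $j\ge 0$ we have $p(f)f^ju=f^jp(f)u\in Rp(g)$. So Lemma 1 gives

$$f^ju\in E+Rp(g)\qquad(j\ge0). \tag{8}$$

In particular, after changing $u$ modulo $Rp(g)$, we may assume $u\in E$.

By (8), the value at $u$ of every form in $\Lambda$ is divisible by $p$. So $p\mid q_iu_i$, and hence $p_0\mid u_i$, for $i\le r$. This says that $u\in E_0+Ep_0(g)$. By Step 3 and (7), we get $u\in Ra$. Also $p(g)\in Ra$ by (7). Therefore

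$$R=Ru+Rp(g)\subseteq Ra.$$

So $a$ is a nonzero constant, and $fa=ag$ gives $f=g$. ∎

## 6. Norms

**Proof of (iv).** One direction is trivial. Suppose the norms agree. Write $f=\alpha+f_0$ and $g=\beta+g_0$, where $f_0$ and $g_0$ have no constant term. Evaluating at $0$ gives $|\alpha|=|\beta|$.

Take $d\ge\max(1,\deg f,\deg g)$. Let $W$ be the quotient of $R$ by the span of the words of length greater than $2d$, with any inner product. Let $X$ be the tuple of left multiplications by the $x_i$ on $W$.

Let $\phi$ be a nonzero linear form on $W$ with $\phi(1)=0$, and define $Qw=\phi(w)1$. Then $Q^2=0$, so $(I+\tau Q)^{-1}=I-\tau Q$. As $\tau\to\infty$,

$$(I+\tau Q)f(X)(I-\tau Q)=-\tau^2\phi(f_0)Q+O(\tau),$$

and likewise for $g$. The hypothesis applies to all conjugates of $X$, so $|\phi(f_0)|=|\phi(g_0)|$ for every such $\phi$. Hence $g_0=\zeta f_0$ with $|\zeta|=1$.

If $f_0=0$ or $\alpha=0$, we are done. Otherwise, divide $f$ by $\alpha$ and $g$ by $\zeta\alpha$. We may then assume $f=1+f_0$ and $g=\omega+f_0$ with $|\omega|=1$, and we must show $\omega=1$.

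We have $\|I+T\|=\|\omega I+T\|$ for every $T$ in the closure of the similarity orbit of $f_0(X)$. The matrix $f_0(X)$ is nilpotent with nonzero square, so it has a Jordan block of size at least $3$. Scaling the other superdiagonal entries of its Jordan form towards zero shows that the closure contains $J_3\oplus0$, where $J_3$ is the nilpotent $3\times3$ Jordan block. So the closure contains $\epsilon U\oplus0$ for all $\epsilon>0$, where

$$U=\begin{pmatrix}0&1&1\\0&0&1\\0&0&0\end{pmatrix}.$$

As $\epsilon\to0$,

$$\|\omega I+(\epsilon U\oplus0)\|^2=1+\epsilon\,\mu(\omega)+O(\epsilon^2),$$

where $\mu(\omega)$ is the largest eigenvalue of $\bar\omega U+\omega U^*$. Thus $\mu(\omega)=\mu(1)$. The characteristic polynomial of $\bar\omega U+\omega U^*$ is $\lambda^3-3\lambda-2\operatorname{Re}\omega$. It gives $\mu(1)=2$, and it has $2$ as a root only if $\operatorname{Re}\omega=1$. So $\omega=1$. ∎

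This completes the proof of the Theorem.

## 7. Complement: full matrices

In [SV, Theorem 3.4], part (i) is also stated for full $c\times c$ matrices over $R$, that is, matrices that do not factor through a smaller size. Section 3 gives this version too.

We use two standard facts. A full matrix is not a zero divisor, since it is invertible over the free skew field [C, §7.5]. It is also stably associated to a square pencil $L=B_0+\sum_iB_ix_i$ with $\bigcap_{i\ge1}\ker B_i=0$, where size $0$ is allowed [C, Theorem 5.8.3].

For a matrix $h$ of size $e$, put $M_h=R^{1\times e}/R^{1\times e}h$. Then $\nu_h(V)=[M_h,V]$ is the nullity of $h$ on $V^e$. Stable association does not change $M_h$. So, to prove $M_f\cong M_g$, we may replace $f$ and $g$ by such pencils. Let $L$ and $L'$ be any two of these pencils, of sizes $e$ and $e'$.

*Proposition 3.* The columns of $L$ are linearly independent modulo $k^e$, so some projection $\pi:R_{\le1}^e\to k^e$ kills them. The annihilator $I_L$ of the right module $k^e$, with action $v\cdot x_i=\pi(vx_i)$, satisfies $k^e\cap(LR^e+I_LR^e)=0$. This is (2). The rest of the proof applies with $U_L\subseteq U^e$, taking $U$ to be $R_{\le1}$ times the span of the entries of the vectors in $Z$.

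*Finiteness of $[M_L,M_{L'}]$.* The space $E'=k^{1\times e'}+R^{1\times e'}L'$ is stable under every $\partial_i$. Suppose that $Lu$ has all its rows in $E'$ but $u$ does not. Take a longest word $v$ such that $\partial_vu$ has a row outside $E'$. The identity

$$\partial_{x_iv}(Lu)=B_i\partial_vu+B_0\partial_{x_iv}u$$

shows that $B_i\partial_vu$ has all its rows in $E'$ for each $i\ge1$. This contradicts $\bigcap_{i\ge1}\ker B_i=0$. Hence $[M_L,M_{L'}]\le ee'$.

Lemma 4 now gives $M_f\cong M_g$. Fitting's argument, applied to the original matrices with $\alpha$ and $\beta$ columns of $c$ generators, gives $g\oplus I_c=P(f\oplus I_c)Q$ with $P,Q\in\mathrm{GL}_{2c}(R)$.
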